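\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Arh}{Arhangel'ski\u{\i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Impl}{\Rightarrow}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Sheaf amalgamations and Borel images]
{Sheaf amalgamations and bounded Borel images: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Tsaban and Zdomskyy asserts that $C_p(X)$ is an \Arh{}
$\alpha_1$ space exactly when all Borel images of $X$ in the Baire space are
bounded. We prove it from the definitions in about a page, using no covering
properties and quoting no earlier results.

We apply $\alpha_1$ to the successive differences of convergent sequences of
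integer-valued functions. The resulting lemma is used twice: first to show
that integer-valued Borel functions are limits of continuous ones, and then
to produce the bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Except in Section \ref{sec:general}, $X$ is a nonempty topological space
whose open sets are countable unions of clopen sets. This is the setting of
\cite{TZ}, and sets of irrational numbers are the main examples. We write
$\N=\{0,1,2,\dots\}$, and \emph{almost all} means all but finitely many.
Limits of functions are pointwise.

A countably infinite subset of a topological space $Y$ \emph{converges} to
$y$ if each neighborhood of $y$ contains almost all of its elements. A
\emph{sheaf} at $y$ is a family of sets converging to $y$. Following \Arh{}
\cite{Arh72}, $Y$ is an \emph{$\alpha_1$ space} if, whenever
$\{A_n : n\in\N\}$ is a sheaf at a point $y$, one can delete finitely many
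elements from each $A_n$ so that the union of the remaining sets converges to
$y$. The space of interest here is $C_p(X)$, the subspace of $\R^X$ formed by
the continuous functions.

A subset of the Baire space $\NN$ is \emph{bounded} by $g\in\NN$ if each of
its elements $f$ satisfies $f(n)\le g(n)$ for almost all $n$. Scheepers
\cite{Sch98} showed that $C_p(X)$ is an $\alpha_1$ space when all Borel
images of $X$ in $\NN$ are bounded. The converse is the main result of Tsaban
and Zdomskyy \cite[Theorem 9]{TZ}. They represent Marczewski maps as limits
of continuous maps, and then pass through the Hurewicz property for open,
closed, and Borel covers.

Bukovsk\'y and \v{S}upina \cite{BS12} gave a second proof, through selection
principles for quasi-normal convergence. The strategy of diagonalizing double
sequences of continuous functions whose rows have discontinuous limits is
theirs, and in this respect their work is the closest to ours.\footnote{The
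text of \cite{BS12} was not available to us. Our description relies on memory
and on the references to it in \cite{Osipov, Book, TZ}.}

The simplest earlier proof known to us is a later one, due to Tsaban
\cite[Section 2]{Book}. After a lemma that restates $\alpha_1$ in terms of
tails of sequences, it takes four steps.
\begin{enumerate}
\item[(a)] Using a disjointification lemma of Scheepers \cite{Sch96}, it
derives a selection principle for point-finite families of open sets.
\item[(b)] This principle yields the Hurewicz property for countable closed
covers.
\item[(c)] A theorem of Bukovsk\'y, Rec\l{}aw, and Repick\'y \cite{BRR91}
extends that property to countable Borel covers.
\item[(d)] A further theorem \cite{BarSch, ST02} converts the latter property
into boundedness of Borel images.
\end{enumerate}
Borel sets enter only in (c) and (d), which are quoted there. To prove (c),
one shows by another selection argument that $G_\delta$ sets are $F_\sigma$,
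extends this to all Borel sets, and refines Borel covers to closed ones.

The proof in Section \ref{sec:main} needs none of these four steps. It rests
on one observation: a sequence of integers has reached its limit once all its
remaining successive differences are smaller than $1$ in absolute value. For
a convergent sequence of continuous functions, these differences tend to $0$
in $C_p(X)$ even when the limit is discontinuous, so $\alpha_1$ applies to
them. This gives Lemma \ref{diag} in a few lines. What remains is a routine
$\sigma$-algebra argument and a truncation, and the function that marks where
the sheaf is cut is itself the required bound.

Lemma \ref{diag} is a diagonal principle of the Bukovsk\'y--\v{S}upina type,
for discrete convergence in the sense of Cs\'asz\'ar and Laczkovich
\cite{CL75}, and we claim no novelty for its statement. Adding small
constants to make functions distinct is a device used in
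\cite[Section 4.7]{TZ}, and the $\sigma$-algebra argument goes back to
Lebesgue and Hausdorff. Our contribution is the short route from $\alpha_1$,
through this one lemma, to the theorem. Sections \ref{sec:app} and
\ref{sec:general}, which the proof does not use, show that the same argument
gives the other standard forms of the theorem.

\section{Bounded Borel images}\label{sec:main}

\begin{thm}[Tsaban--Zdomskyy \cite{TZ}]\label{main}
The following are equivalent:
\begin{enumerate}
\item $C_p(X)$ is an $\alpha_1$ space.
\item For each Borel map $\Psi:X\to\NN$, the set $\Psi[X]$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
$(2\Impl 1)$ We recall the usual argument \cite{Sch98, TZ}. Let the
bijectively enumerated sets $\{f^n_m : m\in\N\}$, $n\in\N$, form a sheaf at
$f\in C_p(X)$. Let $\Psi(x)(n)$ be the least $k$ such that
$|f^n_m(x)-f(x)|\le 2^{-n}$ for all $m\ge k$. The sets
$\{x : \Psi(x)(n)\le k\}$ are closed, so $\Psi$ is Borel, and some $g$ bounds
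$\Psi[X]$. Put $B_n=\{f^n_m : m\ge g(n)\}$, and fix $x\in X$ and
$\epsilon>0$. For almost all $n$, every member of $B_n$ is within $\epsilon$
of $f$ at $x$, and each of the other sets $B_n$ contains only finitely many
exceptions. Thus, $\bigcup_n B_n$ converges to $f$.

$(1\Impl 2)$ The hypothesis is used only through the following lemma.

\begin{lem}\label{diag}
Let $C_p(X)$ be an $\alpha_1$ space. For each $n$, let $f_n:X\to\N$ be the
limit of continuous functions $f^n_m:X\to\N$, $m\in\N$. Then there is
$g\in\NN$ such that, for each $x\in X$,
\[
f_n(x)=f^n_{g(n)}(x)\quad\text{for almost all } n.
\]
\end{lem}

\begin{proof}
Consider the continuous functions
\[
h^n_m=|f^n_{m+1}-f^n_m|+2^{-n}3^{-m}.
\]
They are pairwise distinct, since the added constants are distinct modulo
$1$, and $\lim_m h^n_m=0$ for each $n$. By $\alpha_1$, there is $g\in\NN$
such that the set $\{h^n_m : n\in\N,\ m\ge g(n)\}$ converges to $0$.

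Fix $x\in X$. Only finitely many members of this set are $\ge 1$ at $x$.
Thus,
\begin{equation}\label{small}
\text{for almost all $n$,}\quad h^n_m(x)<1\text{ for all } m\ge g(n).
\tag{$*$}
\end{equation}
For these $n$, the integers $f^n_m(x)$, $m\ge g(n)$, are all equal, and
therefore equal to their limit $f_n(x)$.
\end{proof}

Let $L$ be the family of all $f:X\to\N$ that are limits of sequences of
continuous functions from $X$ to $\N$. If $f,f'\in L$, then $|1-f|$,
$\max\{f,f'\}$, and $f+f'$ are in $L$. Moreover, \emph{$L$ is closed under
limits}: if $f_n\in L$ converge to $f:X\to\N$, then the continuous functions
$f^n_{g(n)}$ provided by Lemma \ref{diag} also converge to $f$.

Consequently, the family $\cA=\{A\subseteq X : \chi_A\in L\}$ is closed under
complements, finite unions, and increasing countable unions, so it is a
$\sigma$-algebra. It contains the clopen sets, hence the open sets, and hence
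all Borel sets. It follows that \emph{each Borel function $f:X\to\N$ is in
$L$}, because
\[
f=\lim_m\sum_{k\le m}\chi_{\{x\,:\,f(x)>k\}}.
\]

Now let $\Psi:X\to\NN$ be Borel. For each $n$, the Borel function
$f_n(x)=\Psi(x)(n)$ is the limit of continuous functions $f^n_m:X\to\N$.
Replacing $f^n_m$ by $\min\{f^n_m,m\}$ does not change the limit, so we may
assume that $f^n_m\le m$. Take $g$ as in Lemma \ref{diag}. Then for each
$x\in X$ and almost all $n$,
\[
\Psi(x)(n)=f^n_{g(n)}(x)\le g(n).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{QN spaces}
The space $X$ is a \emph{QN space} \cite{BRR91} if, for each sequence
$u_m\in C_p(X)$ converging to $0$, there are positive reals $\epsilon_m\to 0$
such that each $x\in X$ satisfies $|u_m(x)|<\epsilon_m$ for almost all $m$.
Sakai \cite{Sakai07} and Bukovsk\'y--Hale\v{s} \cite{BH07} proved that this
is equivalent to $C_p(X)$ being an $\alpha_1$ space, and Theorem \ref{main}
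is often stated in these terms. Our proof gives this form directly. The
weighting of rows below is a standard device
(cf.\ \cite[Theorem 17]{TZ}).

\begin{cor}[Tsaban--Zdomskyy \cite{TZ}]\label{QN}
The conditions of Theorem \ref{main} hold if, and only if, $X$ is a QN space.
\end{cor}

\begin{proof}
$(\Impl)$ Given $u_m\to 0$ in $C_p(X)$, let $\Psi(x)(n)$ be the least $k$
such that $|u_m(x)|<2^{-n}$ for all $m\ge k$. This map is Borel. Take a
strictly increasing bound $g$ for $\Psi[X]$ with $g(0)=0$, and put
$\epsilon_m=2^{-n}$ for $g(n)\le m<g(n+1)$.

$(\Leftarrow)$ In the proof of $(1\Impl 2)$, the property $\alpha_1$ served
only to obtain \eqref{small}. To obtain it in a QN space, let
\[
u_m=\sum_n 2^{-n}\min\{h^n_m,1\}.
\]
The series converge uniformly in $x$ and $m$, so the functions $u_m$ are
continuous and tend to $0$. Take $\epsilon_m$ as in the definition of a QN
space, and choose $g(n)\ge n$ such that $\epsilon_m\le 2^{-n}$ for all
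$m\ge g(n)$. Fix $x\in X$. For almost all $n$, all $m\ge g(n)$ satisfy
$u_m(x)<\epsilon_m\le 2^{-n}$, and thus $h^n_m(x)<1$.
\end{proof}

\subsection{$\sigma$ spaces}
The collapse of the Borel hierarchy, on which step (c) of the introduction
relies, can be read off from the proof.

\begin{cor}[Rec\l{}aw \cite{Rec97}]
Each Borel subset of a QN space $X$ is $F_\sigma$.
\end{cor}

\begin{proof}
Let $A\subseteq X$ be Borel. By Corollary \ref{QN} and the proof of Theorem
\ref{main}, $\chi_A$ is the limit of continuous functions $f_m:X\to\N$. Then
$A=\bigcup_k\bigcap_{m\ge k}f_m^{-1}(1)$.
\end{proof}

\section{Beyond clopen sets: Arbitrary spaces}\label{sec:general}

Theorem \ref{main} is known to hold for all perfectly normal spaces, since
for them each of its conditions implies our assumption on open sets (see
\cite[Section 2]{Book}). One more term in the definition of $h^n_m$ makes
this reduction unnecessary.

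Call a map on $X$ \emph{Baire measurable} if it is measurable with respect to
the $\sigma$-algebra generated by the zero sets $u^{-1}(0)$, $u\in C_p(X)$.
In a perfectly normal space all closed sets are zero sets, so these are
exactly the Borel maps.

\begin{thm}
For an arbitrary nonempty topological space $X$, the following are
equivalent:
\begin{enumerate}
\item $C_p(X)$ is an $\alpha_1$ space.
\item For each Baire measurable $\Psi:X\to\NN$, the set $\Psi[X]$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
$(2\Impl 1)$ The argument in Theorem \ref{main} applies, because the sets
$\{x : \Psi(x)(n)\le k\}$ there are countable intersections of zero sets.

$(1\Impl 2)$ For each $n$, let $f_n:X\to\N$ be the limit of
\emph{real-valued} continuous functions $f^n_m$. We claim that
$f^n_{g(n)}-f_n\to 0$ for some $g\in\NN$. Let
\[
h^n_m=|f^n_{m+1}-f^n_m|+\dist(f^n_m,\Z)+c^n_m,
\]
where the constants $c^n_m\in(0,2^{-m})$ are chosen one at a time so that
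these functions are pairwise distinct. As $\lim_m h^n_m=0$ for each $n$,
there is $g$ such that $\{h^n_m : n\in\N,\ m\ge g(n)\}$ converges to $0$.

Fix $x\in X$ and $0<\epsilon<1/2$. For almost all $n$, we have
$h^n_m(x)<\epsilon$ for all $m\ge g(n)$. For such $n$ and $m$, if $k$ is the
integer nearest to $f^n_m(x)$, then both $f^n_m(x)$ and $f^n_{m+1}(x)$ are
within $\epsilon$ of $k$. The nearest integer is thus the same for all
$m\ge g(n)$, and it must be $f_n(x)$. Hence
$|f^n_{g(n)}(x)-f_n(x)|<\epsilon$, which proves the claim.

Let $L$ now be the family of all $f:X\to\N$ that are limits of sequences in
$C_p(X)$. By the claim, $L$ is closed under limits, so
$\{A : \chi_A\in L\}$ is again a $\sigma$-algebra. It contains the zero sets,
since
\[
\chi_{u^{-1}(0)}=\lim_m\max\{0,1-m|u|\}.
\]
As in Theorem \ref{main}, each Baire measurable $f:X\to\N$ is therefore in
$L$. Given a Baire measurable $\Psi:X\to\NN$, write
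$\Psi(x)(n)=\lim_m f^n_m(x)$ with $f^n_m\in C_p(X)$ and $f^n_m\le m$, and
take $g$ as in the claim. For each $x\in X$ and almost all $n$,
\[
\Psi(x)(n)<f^n_{g(n)}(x)+1\le g(n)+1.\qedhere
\]
\end{proof}

\end{document}
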